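# Strong diffusion restores the discontinuous absorbing transition of the one-dimensional long-range contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the long-range contact process ($\sigma$-CP), particles are created at the ends of an empty interval of length $j$ at a rate proportional to $1+aj^{-\sigma}$. Simulations by Fiore and Landi indicated that diffusion lowers the tricritical exponent $\sigma_t$, so that only small $\sigma$ would sustain phase coexistence as the hopping rate $D$ approaches 1. We prove that the opposite happens. For every $a>0$ and $0<\sigma<1$, the transition is discontinuous at each fixed $D$ sufficiently close to 1. At the transition point the density relaxes to a positive value faster than any power of time, which excludes directed percolation behavior. As $D\to1$, the transition point and the density jump converge to the values given by an explicit Maxwell construction.

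PACS numbers: 05.70.Ln, 05.50.+q, 02.50.Ey

## I. INTRODUCTION

Phase coexistence with an absorbing state is hard to sustain in one dimension. Fluctuations open empty islands in the active phase, and with short-range rules nothing pulls their ends together [1]. Ginelli *et al.* [2] introduced the $\sigma$-CP to supply such an attraction. Their mean-field analysis and simulations gave a discontinuous transition for $\sigma<1$ and directed percolation (DP) behavior for $\sigma>1$. Further numerical studies followed [3].

Fiore and Landi [4] added diffusion. For $a=2$ they found a tricritical value $\sigma_t(D)$ that falls from about $1$ at $D=0$ to about $0.3$ at $D=0.99$, and they inferred that only small $\sigma$ stabilizes compact clusters as $D\to1$. Their pair approximation showed the opposite trend. As far as we know, the published evidence on this question is numerical or of mean-field type.

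Rapidly stirred systems converge to reaction-diffusion equations [5]. Durrett and Neuhauser [6] showed, for other models, that the sign of a wave speed then locates the limiting transition point. Durrett [7] has recently argued along these lines for discontinuity in the finite-range pair and triplet creation models; we do not use that work. A limit of this kind leaves open what happens in a narrow window around the transition, where the order of the transition at fixed $D$ is decided.

Here we control that window for all $\sigma<1$. The key estimate says that raising the creation rate by $\varepsilon$ at the foremost particle speeds up a front by an amount linear in $\varepsilon$. For the ordinary contact process, such bounds follow from additivity [8,9], which the $\sigma$-CP lacks. We prove the estimate at one large scale by modifying trajectories, in the spirit of Ref. [10], and carry it to larger scales by a change of measure. The induction over scales borrows ideas from long-range percolation [11] and from the treatment of sparse errors in Ref. [12].

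Section II defines the model and Sec. III gives its mean-field description. The theorem is stated and proved in Sec. IV and discussed in Sec. V.

## II. MODEL

A configuration is a set $\eta\subset\mathbb Z$ of occupied sites, and a *gap* is a maximal empty interval. We use the rates of Ref. [4], divided by $1-D$:

- Neighboring sites exchange their contents at rate $N^2=D/(1-D)$.
- Each particle dies at rate $\alpha$.
- A particle next to a gap of length $j$ fills the adjacent site at rate $w_j/2$, where $w_j=1+aj^{-\sigma}$ and $w_\infty=1$.

All processes are built from the same Poisson marks for stirring, death and birth. Birth marks arrive at each site, from each side, at rate $(1+a)/2$, and carry a uniform label in $[0,1+a]$. Such a mark fills the site if the neighbor on that side is occupied and the label is at most the weight $w_j$ of the gap. This defines a monotone random flow $\Phi_{s,t}$, extended from finite to infinite sets by increasing limits. Put
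$$\rho(t)=P(0\in\Phi_{0,t}\mathbb Z),\qquad \rho_\infty=\lim_{t\to\infty}\rho(t),\qquad \alpha_c=\sup\{\alpha:\rho_\infty>0\}.$$

For $0\le\varepsilon\le ak^{-\sigma}$, let $\Phi^{k,\varepsilon}$ be the flow in which every gap longer than $k$ has weight $1+\varepsilon$. It is monotone and has range $k$. The extreme choices of $\varepsilon$ give flows $\Phi^{k,-}$ and $\Phi^{k,+}$. Both $\Phi$ and every $\Phi^{k',\varepsilon'}$ with $k'\ge k$ lie between them.

We write $H_y=(-\infty,y]$, and $r(\eta)$ for the rightmost particle, or *tip*. The tip advances no faster than a Poisson process of rate $N^2+1+a$. Constants $c,C>0$ do not depend on $N$.

**Locality.** The *$k$-history* of a space-time point follows stirring marks backward and branches, at each birth mark, to all sites within distance $k$. Suppose that two processes agree at the bottom of this history, and that each of its marks treats them alike whenever they agree within distance $k$. By induction over the marks, they agree at the top. The same holds for inclusions. An exponential moment of the branching paths gives
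$$P(\text{the $k$-history travels a distance $d$ within time }t)\le 2e^{Ckt-d/(N+k)}.\tag{1}$$
For $k\ge N$, influence thus has speed at most $k^3$, up to exponentially small probabilities. We call this use of (1) *locality*.

**Stirring.** A *line* is a path that follows the stirring marks, and $p_s$ is its transition kernel. We need two facts.

(S1) Under pure stirring from a product measure, the probability that given sites are all occupied, or all empty, is at most the product of the one-site probabilities [13, Prop. VIII.1.7]. Chernoff bounds therefore hold for particle counts.

(S2) Fix $k$ and $s>0$. As $N\to\infty$, the positions at time $s$ of the lines from $-k,\dots,k$ approach in total variation those of independent walks from $0$ (see Ref. [14] for two lines).

To see (S2), couple lines and walks so that their increments differ only while two lines are adjacent. This takes a total time $O(1/N)$, so the positions at time $s-s'$ differ by $O(\sqrt N)$. For small $s'$ the lines are unlikely to meet again, and a shift of $O(\sqrt N)$ changes the law of the last stretch by $o(1)$.

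**Lemma 1.** *If $E\max\{r(\Phi^{k,+}_{0,t}H_0),-t^2\}<0$ for some $k$ and $t$, then $\rho_\infty=0$.*

*Proof.* At each multiple of $t$, fill all sites left of the tip. This bounds the tip by a random walk with negative drift, with Poisson excursions in between. For large $d$, with probability at least $1/2$, the processes from $H_{-d}$ and from $[d,\infty)$ avoid $[-k,k]$ forever and recede to infinity. They then do not interact. The interval $(-d,d)$ is empty at time 1 with positive probability. So, with positive probability, every site of $\Phi^{k,+}_{0,t}\mathbb Z$ is eventually empty for good. This event is translation invariant and hence has probability one. ∎

## III. MEAN FIELD RESULTS

Under a product measure of density $u$, the net creation rate per site is [2]
$$f(u)=u\,[g(u)-\alpha],\qquad g(u)=1-u+au\,\mathrm{Li}_\sigma(1-u),$$
where $\mathrm{Li}_\sigma(z)=\sum_{j\ge1}z^jj^{-\sigma}$. With $z=1-u$,
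$$g=(1+a)z-a\sum_{j\ge2}\big[(j-1)^{-\sigma}-j^{-\sigma}\big]z^j .$$
Thus $g$ is strictly concave, $g(0)=1$, $g(1)=0$ and $g'(0^+)=\infty$. Concavity gives $ug'(u)\to0$ as $u\to0$, so $f\in C^1[0,1]$.

For $1<\alpha<\max g$, the zeros of $f$ are $0<u_-<u_+$. Moreover $f'(0)<0$, and $f'<0$ on $[u_+,1]$. The integral $\int_0^{u_+}f$ has the sign of $\alpha_M-\alpha$, where
$$\alpha_M=\max_{0<u\le1}\frac{2}{u^2}\int_0^u s\,g(s)\,ds\ \in(1,\max g).\tag{2}$$
Let $u_M>0$ be the value of $u_+$ at $\alpha_M$.

We use the Fife–McLeod theorem [15] for
$$\partial_tu=\partial_x^2u+f(u);\tag{3}$$
see Ref. [16] for data that exceed $u_+$. There is a decreasing wave $U(x-vt)$ from $u_+$ to $0$, stable in the supremum norm, whose speed $v$ has the sign of $\int_0^{u_+}f$. Every solution with values in $[0,1]$ whose initial datum has $\liminf_{-\infty}u>u_-$ and $\limsup_{+\infty}u<u_-$ converges uniformly to a translate of this wave.

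Let $\bar u(x)$ be the average of $u$ over $[x,x+b]$. Call $u$ *dense* at $x$ if $\bar u(x)\ge u_+-\delta$, and *sparse* if $\bar u(x)\le\delta$. Call it *sharp at $x$* if it is dense left of $x-R_0$ and sparse right of $x+R_0$. Given $t_1>0$ and small $\delta$, we choose $b$, $R_0$ and a multiple $t_2$ of $t_1$, in this order, so that the following hold.

(P1) A profile that is dense (sparse) on $[x-C,x+C]$ is dense (sparse) at $x$, with a fixed positive margin, at all times in $[t_1,2t_1]$.

(P2) A profile that is sharp at $0$ is, at time $t_2$, sharp with a fixed positive margin at some $x'$ with $|x'|\le C$. If $v\ne0$, then $x'$ has the sign of $v$ and $|x'|\ge1$.

For (P1), after a short time $s$ the bound on $\bar u$ holds pointwise up to $O(s+b/\sqrt s)$. Then compare with $\dot u=f(u)$, using $f(u_+-\delta)>0>f(\delta)$.

For (P2), choose $R_0$ so that $U$ is sharp with a margin. Convergence to the wave is uniform over sharp data. Indeed, the solutions at time $t_1$ are precompact for locally uniform convergence, their tails are controlled by comparison with two extremal data, and $U$ is stable.

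Both properties concern bounded times. They therefore survive small changes of $\alpha$ and changes of the data far from the point considered. We apply the same terms to configurations through the profile $x\mapsto\eta(\lfloor Nx\rfloor)$, measuring positions in lattice units.

## IV. RIGOROUS RESULTS

**Theorem.** *Let $a>0$ and $0<\sigma<1$. There is $D_0<1$ such that, for every $D\in(D_0,1)$:*

1. *$\rho_\infty=0$ for $\alpha>\alpha_c$, while $\rho_\infty>0$ at $\alpha=\alpha_c$.*
2. *At $\alpha_c$, the difference $\rho(t)-\rho_\infty$ decays faster than any power of $t$. In the limiting state, the probability that $j$ given consecutive sites are empty decays faster than any power of $j$.*

*Moreover, $\alpha_c\to\alpha_M$ and $\rho_\infty(\alpha_c)\to u_M$ as $D\to1$.*

Fix $\alpha_0\in(1,\max g)$, and let $u_+$ and $v$ refer to $\alpha_0$. The estimates below hold for large $N$, uniformly for $\alpha$ in a neighborhood of $\alpha_0$ that depends on $\delta$ but not on $N$. Unless stated otherwise, flows lie between $\Phi^{N,-}$ and $\Phi^{N,+}$.

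### A. Hydrodynamics and loss of memory

**Lemma 2.** *Fix $t_*,b,\delta'>0$, and let $u$ solve (3) from the profile of $\eta_0$. Uniformly in $\eta_0$, $x$ and $t\le t_*$,*
$$P\big(|\bar\eta_t(x)-\bar u(t,x/N)|>\delta'\big)\le e^{-cN/\log^3N}.$$

*Proof.* The reaction terms of $\Phi^{k,\pm}$ converge uniformly to $f$. By monotonicity it suffices to treat these flows for fixed $k$, with their own reaction terms $f_k$.

*Concentration.* Let $J$ be an interval of at most $N$ sites, and consider the martingale $E(|\eta_t\cap J|\mid\eta_s)$. A flip changes it by $O(1)$, because disagreements multiply at a bounded rate.

An exchange creates two opposite disagreements. Use independent clocks on the edge between them whenever they are adjacent, so that a ring cancels them. They survive for a time $s'$ with probability $O(1/(N\sqrt{s'}))$. Integrating over $s'$, a reaction mark comes near them before they cancel with probability $O(1/N)$. Hence an exchange changes the martingale by at most $C\min\{1,1/(N\sqrt{t-s})\}$.

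By (1), sites farther than $N\log^2N$ from $J$ contribute $o(1)$ to the predictable quadratic variation. The total is therefore $O(N\log^3N)$, and Freedman's inequality [17] gives
$$P\big(\big||\eta_t\cap J|-E|\eta_t\cap J|\big|>y\big)\le2e^{-cy^2/(N\log^3N)},\qquad y\le N.\tag{4}$$

*Mean.* The function $\pi(t,x)=P(x\in\eta_t)$ satisfies $\partial_t\pi=N^2\Delta\pi+EF_x(\eta_t)$, where $F_x$ is the net creation rate at $x$. Trace the sites within $k$ of $x$ backward for a time $s$. With probability $1-O(s)$ their lines carry no reaction mark. By (S2),
$$E[F_x(\eta_t)\mid\eta_{t-s}]=f_k\big(p_s\eta_{t-s}(x)\big)+O(s)+o(1).$$
By (4), the argument of $f_k$ is $\pi(t,x)+O(s)+o(1)$ in probability. Let $N\to\infty$ and then $s\to0$. Gronwall's inequality and the local limit theorem identify the limit of $\pi$. ∎

In a dense region, (S1) applied to the process without births shows that a given interval of length $N/2$ is empty at a given time $s\le2t_1$ with probability at most
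$$e^{-cN}.\tag{5}$$
An event concerning $O(N)$ sites persists for a time $N^{-4}$ with probability at least $1/2$. Bounds such as (5) thus extend to all times in an interval at the cost of a polynomial factor.

**Lemma 3.** *There are $t_1,c>0$ such that the following holds for small $\delta$ and $b$, and for $R\le N$. Let $\eta_t\subset\zeta_t$ evolve under two ordered flows. Let $\mathcal E$ be the event that $\eta_s$ is dense on $[z-RN,z+RN]$ at all multiples $s\le t$ of $t_1$. Then*
$$P(\mathcal E,\ z\in\zeta_t\setminus\eta_t)\le Ce^{-ct}\sum_{y\in\zeta_0\setminus\eta_0}e^{-c|y-z|/N}+CNe^{-cR}.\tag{6}$$
*With "sparse" in place of "dense", $P(\mathcal E,\ z\in\eta_t)\le CN(e^{-ct}+e^{-cR})$.*

*Proof.* Give a disagreement at $x$ the weight $\phi(x)=e^{-\kappa|x-z|/N}$. First let both copies follow $\Phi^{N,+}$. Adding a particle changes the birth rates at no more than four other sites, all within distance $N+1$. The expected total weight therefore grows at a bounded rate.

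We use path coupling [18]: add the particles of $\zeta_0\setminus\eta_0$ one at a time. All intermediate configurations are dense. Consider one added particle at $y$, with $|y-z|\le RN/2$. If it has $i$ empty sites on its left and $j$ on its right, it changes the total net creation rate by
$$w_i+w_j-w_{i+j+1}-\alpha\qquad(w_0=0).$$
The $k$ neighbors on each side determine this quantity up to $O(k^{-\sigma})$. Its mean under a product measure of density $u$ is $f'(u)$.

Up to an error $O(ks)$, these neighbors at time $s$ are produced by stirring alone. Let $Y_i$ be the backward lines from the sites $i$. By translation invariance, the neighbors then have the joint law of $\eta_0(y+Y_i-Y_0)$, $0<|i|\le k$. By (S2), given $Y_0$, they are asymptotically independent with density $p_s\eta_0(y-Y_0)$. For small $s$, this density is at least $u_+-\delta-O(b/\sqrt s)$, apart from Gaussian tails. On that range $f'\le-c$.

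Further disagreements have total expected weight $O(s)\phi(y)$, and the variation of $\phi$ adds $O(\kappa)\phi(y)$ to the drift. Choose $k$ large and then $\kappa$, $t_1$, $\delta$, $b$ small. The expected weight at time $t_1$ is then at most $(1-ct_1)\phi(y)$.

Particles with $|y-z|>RN/2$ contribute at most $CNe^{-cR}$. Replacing the lower flow by $\Phi^{N,-}$ creates disagreements only in gaps longer than $N$, and by (5) this adds at most $CNe^{-cR}$. Iterating over steps of length $t_1$ gives (6).

In the sparse case, follow the descendants of each particle. A particle with no other within distance $k$ has net reproduction rate at most $1+ak^{-\sigma}-\alpha<0$. By the same use of (S2), it has such a neighbor at time $s$ with probability $O(k(\delta+s+b/\sqrt s))+o(1)$. The total weight again contracts. ∎

### B. The first scale

Put $p=\lceil40/(1-\sigma)\rceil$, $p'=\lceil7(p+7)/\sigma\rceil$ and $A=pp'$. Fix $B$ large in terms of $p$ and $p'$. For $\ell$ a power of two, set
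$$T=\ell^p,\qquad L=\ell^7T,\qquad\ell'=\ell^{p'},\qquad\Phi^\pm=\Phi^{\ell,\pm}.$$
We say that $\mathsf H(\ell)$ holds if each of the following events has probability at least $1-\ell^{-B}$.

(H1) $\Phi^-_{-\ell^A,\ell}\mathbb Z$ and $\Phi^+_{0,\ell}\mathbb Z$ agree at the origin.

(H2) $\Phi^-_{0,t}\mathbb Z$ meets $[0,\ell/3)$ for all $t\le2\ell^A$.

(H3) For any given $\varepsilon\le a\ell^{-\sigma}$, the process $\eta_t=\Phi^{\ell,\varepsilon}_{0,t}H_0$ agrees with $\Phi^{\ell,\varepsilon}_{0,t}\mathbb Z$ left of $r(\eta_t)-\ell/3$, for all $t\le\ell^A$.

Let $X_t=\max\{r(\Phi^{\ell,\varepsilon}_{0,t}H_0),-t^2\}$ and $m_\ell(t,\varepsilon)=EX_t$. For $\varepsilon=0$, the births just beyond the tip form a Poisson process $K_t$ of rate $1/2$. Define the response coefficient
$$\gamma_\ell(t)=t^{-1}\,\mathrm{Cov}(X_t,K_t).$$

Let $\ell_0$ be the least power of two exceeding $e^{N/\log^5N}$, and let $\Omega=e^{N/\log^4N}$. In this subsection and the next, $\ell=\ell_0$ and times are polynomial in $\ell_0$. Statements about configurations refer to a window that starts as $[-\Omega,\Omega]$ and shrinks at speed $N^3$. By (1), sites outside it are irrelevant.

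Failure probabilities of order $e^{-cN/\log^3N}$ remain below $1/\Omega$ when summed over this window and these times. We disregard such failures, since $\Omega$ exceeds every power of $\ell_0$. By Lemma 2 and (P1), dense and sparse regions then persist, shrinking at speed at most $CN$.

**Proposition 1.** *$\mathsf H(\ell_0)$ holds and $\rho(\ell_0)\ge u_+-2\delta$. Also $m_{\ell_0}(T,0)\ge T$ if $v>0$, and $m_{\ell_0}(T,0)\le-T$ if $v<0$.*

*Proof.* The process from $\mathbb Z$ stays dense, which gives the bound on $\rho$. By (5) it has no gap longer than $N$, which gives (H2). Equation (6), applied to the last $N$ units of time with $R=N$, gives (H1).

By Lemma 2 and (P2), the process from $H_0$ is sharp at every multiple of $t_2$. Let $z_t$ be its location at the last such time. At multiples of $t_1$, the process is dense left of $z_t-CN$ and sparse right of $z_t+CN$. For $t\ge N$, Lemma 3 with $R=N$ shows that it agrees with the process from $\mathbb Z$ left of $z_t-CN^2$, and is empty right of $z_t+CN^2$.

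For intermediate times, and for $t\le N$, use locality with $k=N$ and the Poisson bound on the tip. This gives (H3), even with $N^5$ in place of $\ell/3$. The last claims follow from (P2), because $|r(\eta_T)-z_T|\le CN^2$. ∎

### C. Response of the front to a birth at its tip

Use the flow $\Phi^{\ell_0,0}$. Set $W=N\log^4N$ and
$$h_s(\eta)=E\max\{r(\Phi^{\ell_0,0}_{s,T}\eta),-T^2\},\qquad s\le 3T/4.$$
This function is increasing in $\eta$.

**Lemma 4.** *The following bounds hold, also after translation by at most $N^2T$.*

*(i) If $\eta$ is dense on $H_{-N^2}$ and $r(\eta)\le N^4$, then $0\le h_s(H_{N^4})-h_s(\eta)\le3N^4$ and $h_s(\eta+1)=h_s(\eta)+1+o(1)$.*

*(ii) If $\eta$ is dense on $H_{-W/4}$ and $r(\eta)\le N^3$, then $h_s(\eta\cup H_{-W})\le h_s(\eta)+o(1)$.*

*Proof.* (i) After a time $N$, Eq. (6) shows that the process from $\eta$ agrees on $H_{-N^3}$ with the one from $\mathbb Z$. The process from $H_{-N^4}$ has not reached $-N^3$, so it is contained in ours from then on. In particular the cutoff at $-T^2$ is inactive. Both claims follow by translation covariance.

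(ii) Compare the processes from $\eta$ and $\eta\cup H_{-d}$ for a time $R$, first with $(d,R)=(W,\log^2N)$. Let $J=[-d/2,-d/2+N]$. By (5) and (6), except with probability $N^Ce^{-cR}$, the interval $J$ is never empty and never contains a disagreement. No disagreement can then appear to its right.

By (6), at time $R$ there is also none in $[-N^4,-d/2]$, with the same error bound. By (i), a failure costs at most $3N^4$, so its expected cost is $o(1)$. Now repeat with $(d,R)=(N^4,N)$. This time the processes agree in the whole window, except with probability below $1/\Omega$. ∎

**Lemma 5.** *Let $n$ be large, and suppose $|\zeta\cap J|\ge|\xi\cap J|+n^2/2$ for every interval $J$ of $n^3$ sites. Unit-rate stirring from $\zeta$ and from $\xi$ can be coupled so that $P(z\in\xi_t\setminus\zeta_t)\le e^{-cn}$ for all $z$ at $t=n^{11}$.*

*Proof.* Call the sites of $\zeta_t\setminus\xi_t$ positive and those of $\xi_t\setminus\zeta_t$ negative. Use common clocks, except on edges joining opposite signs, where independent clocks annihilate the pair.

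The hypothesis is preserved in expectation. By (S1), a given interval of $n^3$ sites therefore contains a positive site at a given time with probability $1-Ce^{-cn}$.

Let $Z_t$ be the sum of $e^{-|x-z|/n^{10}}$ over negative sites $x$. To each negative site assign a positive site within distance $n^3$, if there is one. With probability at least $1/2$, one of the two is annihilated within time $n^7$ and distance $n^8$. Each annihilation is counted $O(n^3)$ times. Motion increases $EZ_t$ at relative rate $O(n^{-20})$. Hence
$$EZ_{t+n^7}\le(1-cn^{-3})EZ_t+Cn^{10}e^{-cn}.$$
Iterate $n^4$ times, starting from $Z_0\le Cn^{10}$. ∎

**Proposition 2.** $\gamma_{\ell_0}(T)\ge2/\ell_0$.

*Proof.* Let $\eta^+=\eta\cup\{r(\eta)+1\}$. The covariation of the martingales $h_s(\eta_s)$, defined in the same way for all $s\le T$, and $K_s-s/2$ gives
$$T\gamma_{\ell_0}(T)=\frac12\int_0^TE\big[h_s(\eta_s^+)-h_s(\eta_s)\big]\,ds.\tag{7}$$
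The integrand is nonnegative. For $2N\le s\le T/2$, Lemma 3 with $R=\log^2N$ and with $R=N$ shows that $r(\eta_s)\le z_s+N\log^3N$ with probability at least $1/2$.

Fix such a configuration $\eta$. Move its tip to the origin and restart the clock. Then $\eta$ is dense on $H_{-W/10}$. Let $\zeta$ evolve from $\eta^+$ with the same marks. We construct an event $\mathcal A$, in three stages, on which the extra particle is worth a translation by one site. Put $n=\lfloor N^{1/20}\rfloor$.

*Stage 1: a sweep, of duration 1.* Call the line from site 1 the *carrier*. With probability at least $e^{-C\log^8N}$, it is right of $3W$ at time $1/2$ and left of $-3W$ at time 1. Each of the following events fails with a much smaller probability.

(a) At most $\log^9N$ lines are right of $3W$ at time $1/2$ and left of $2W$ at time 1. Their mean number is below 1, so this follows from (S1).

(b) The carrier stays in $[-N^3/2,N^3/2]$, and the stirring marks in $[-N^3,N^3]$ are at least $e^{-\log^{10}N}$ apart in time.

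(c) At time 1, $\eta$ has at most $N^{0.7}$ particles right of $W$. Indeed, by (1) for $\Phi^{1,+}$, the mean number is below 1 and there are none beyond $N\log^{10}N$. In between, apply (4) with $y=N^{0.6}$.

Let $S$ consist of the multiples of $n$ in $[-2W,2W]$, except the endpoints of the lines in (a). Each line ending in $S$ is crossed by the carrier after time $1/2$.

Given the stirring marks, the reaction marks on different lines are independent. Require that the carrier have none. On each line ending in $S$, require a death before time $1/4$, no later death, and exactly one birth mark. This mark must come from the carrier's side just before the crossing and have label at most 1.

By (b), these requirements have probability at least $\exp(-C|S|\log^{10}N)$. They make $\eta$ stochastically smaller, so they do not reduce the probability of (c). The prescribed births succeed in $\zeta$ and fail in $\eta$. Hence $S\subset\zeta\setminus\eta$ at time 1.

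*Stage 2: of duration $N^{-10}$.* Require that the only marks in $[-N^3,N^3]$ be one death on each particle counted in (c). This has probability at least $\exp(-CN^{0.7}\log N)$, and leaves $r(\eta)\le W$.

*Stage 3: of duration $n^{11}/N^2$.* Require that no reaction mark occur in $[-3W,3W]$. This has probability at least $1/2$.

Altogether $P(\mathcal A)\ge e^{-N^{0.97}}$, which is much larger than $\Omega^{-1/2}$. Therefore, even conditionally on $\mathcal A$, the final configurations $\eta'$ and $\zeta'$ satisfy the hypotheses of Lemma 4, except with probability $C\Omega^{-1/2}$. Writing $h$ for the function at the final time, monotonicity gives
$$h_s(\eta^+)-h_s(\eta)\ge P(\mathcal A)\,E[h(\zeta')-h(\eta')\mid\mathcal A].$$

The last expectation depends only on the marginal laws, so we may recouple Stage 3. At its start, every interval $J\subset[-2W,2W]$ satisfies
$$|\zeta\cap J|-|(\eta+1)\cap J|\ge|J|/n-\log^9N-2.$$
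Outside $[-2W,2W]$, make the first configuration full and the second empty. Lemma 5 then applies. Within so short a time, neither this change nor the outside reactions reach $[-3W/2,3W/2]$, and the tip of $\eta+1$ does not pass $3W/2$.

We thus obtain a coupling with $\eta'+1\subset\zeta'\cup H_{-W}$, except with probability $N^Ce^{-cn}$. On success, Lemma 4 gives
$$h(\eta')+1\le h(\zeta'\cup H_{-W})+o(1)\le h(\zeta')+o(1).$$
On failure the loss is at most $3N^4$. The conditional expectation is therefore at least $1/2$. By (7), $\gamma_{\ell_0}(T)\ge ce^{-N^{0.97}}\ge2/\ell_0$. ∎

### D. From one scale to the next

Assume $\mathsf H(\ell)$ for some $\ell\ge\ell_0$. An event is *negligible* if its probability is at most $\ell^{-B/2}$. All windows, times and moments below are bounded by powers of $\ell$ that depend only on $p$ and $p'$. For large $B$, union bounds thus preserve negligibility, and negligible events contribute $o(1)$ to means and variances. Write $T'=(\ell')^p=\ell^A$, and abbreviate $m=m_\ell$ and $\gamma=\gamma_\ell$.

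**Proposition 3.** *We have*
$$|\gamma_{\ell'}(T')-\gamma(T)|\le\ell^{-3},\qquad\left|\frac{m_{\ell'}(T',0)}{T'}-\frac{m(T,0)}{T}\right|\le\ell^{-3},$$
*and $|m_{\ell'}(T,\varepsilon')-m(T,0)|\le3$ for all $\varepsilon'\le a(\ell')^{-\sigma}$.*

*Proof.* By (H2) and (H3), the process from $H_0$ has no finite gap longer than $\ell$ in the window, outside a negligible event. By locality, the fronts of $\Phi^{\ell,\varepsilon'}$ and $\Phi^{\ell',\varepsilon'}$ then coincide. It suffices to work at level $\ell$.

Suppose $\eta\supset(\Phi^-_{-s,0}\mathbb Z)\cap H_y$ with $s\le\ell^A$. Outside a negligible event, within the window,
$$\Phi^{\ell,\varepsilon}_{0,t}\,\eta\ \supset\ \Phi^{\ell,\varepsilon}_{0,t}H_{y-2\ell^4},\qquad\ell\le t\le\ell^A.\tag{8}$$
Indeed, at time $\ell$, (H1) and locality show that the left side contains $\Phi^+_{0,\ell}\mathbb Z$ on $H_{y-\ell^4}$. The right side has no particle beyond that point. The inclusion then persists.

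Let $t\ge\ell^4$ be a power of two with $2t\le T'$. Locality and (H2) give $|X_t|\le2\ell^3t$, so the cutoff is inactive. Restart at time $t$, filling up to the tip for an upper bound and using (H3) and (8) for a lower bound. Outside a negligible event,
$$X_t+X''-3\ell^4\le X_{2t}\le X_t+X',$$
where each of $X'$ and $X''$ is a copy of $X_t$ independent of the first period. Hence
$$|m(2t,\varepsilon)-2m(t,\varepsilon)|\le4\ell^4.\tag{9}$$
Bounding the positive and negative parts of $X_{2t}-2m(t,\varepsilon)$ separately gives $\mathrm{sd}(X_{2t})\le\sqrt2\,\mathrm{sd}(X_t)+4\ell^4$. Since $\mathrm{sd}(X_{\ell^4})\le3\ell^7$, it follows that
$$\mathrm{sd}(X_t)\le\ell^6\sqrt t,\qquad|\gamma(t)|\le\ell^6.\tag{10}$$

Now weight the trajectories with $\varepsilon=0$ by $Z=(1+\varepsilon)^{K_t}e^{-\varepsilon t/2}$. This raises the birth rate at the tip to $(1+\varepsilon)/2$ and changes nothing else. In the absence of finite gaps longer than $\ell$, the result is the dynamics $\Phi^{\ell,\varepsilon}$. For $\varepsilon^2t\le1$,
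$$E\big[Z-1-\varepsilon(K_t-t/2)\big]^2=e^{\varepsilon^2t/2}-1-\varepsilon^2t/2\le(\varepsilon^2t)^2.$$
The Cauchy–Schwarz inequality and (10) give
$$|m(t,\varepsilon)-m(t,0)-\varepsilon t\gamma(t)|\le\ell^6\varepsilon^2t^{3/2}+1.\tag{11}$$

For $t\ge T$, apply (11) at times $t$ and $2t$ with $\varepsilon=t^{-3/4}$, and use (9). The result is
$$|\gamma(2t)-\gamma(t)|\le C\ell^6t^{-1/4}.$$
Summing this bound and (9) over powers of two from $T\ge\ell^{40}$ to $T'$ proves the first two claims. The third follows from (11), since $\varepsilon'\le T^{-2}$. ∎

**Proposition 4.** *If also $\gamma(T)\ge1/\ell$ and $m(T,0)\ge-\ell$, then $\mathsf H(\ell')$ holds. For any $B'$, it holds with $B'$ in place of $B$ once $\ell$ is large enough.*

*Proof.* Let $\eta_t$ evolve under $\Psi=\Phi^{\ell',\varepsilon'}$ from $\mathbb Z$ or $H_0$. Put
$$\varepsilon=\ell^{10}/T,\qquad V=2\ell^3T,\qquad\Lambda=\ell^6T,\qquad\mu=m(T,0).$$
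Since $p(1-\sigma)\ge40$,
$$1+\varepsilon\le w_L.\tag{12}$$
This is where $\sigma<1$ is essential. By (11), $m(T,\varepsilon)\ge\mu+\ell^9/2$.

*Step $n$* is the time interval $[nT,(n+1)T]$. We work in the box $|x|\le(\ell')^{A+4}$, $t\le3(\ell')^A$, and make claims in a window that shrinks by $L$ per step. This window contains all $\ell'$-histories needed for $\mathsf H(\ell')$.

*Two random walks.* With the flows run over step $n$, define
$$\Delta_n(y)=r(\Phi^{\ell,\varepsilon}H_{y-2\ell^4})-y-\ell,\qquad\Delta'_n(y)=r(\Psi H_y)-y,$$
both truncated to $[-V,V]$. Iterating $y\mapsto y+\Delta_n(y)$ gives the *front walk*, and iterating $y\mapsto y+\Delta'_n(y)$ gives the *tip walk*. Each has independent, identically distributed increments of variance at most $2\ell^{12}T$. Their means are at least $\mu+\ell^8$ and at most $\mu+4$, respectively.

Use an exponential martingale with parameter $c/(\ell^5T)$. Except with probability $e^{-c\ell}$, every such walk started in the box stays within $\Lambda+j\ell^7$ of its mean after $j$ steps, for all $j$. The same holds for reflected front walks. We also assume that the forward jumps of the tips considered total at most $V$ in each step. This fails with exponentially small probability.

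Since $\mu\ge-\ell$, consider an interval bounded on the left by a front walk, and on the right by a reflected front walk or a tip walk. After $j$ steps,
$$\text{length}\le\text{initial length}+2\Lambda-j.\tag{13}$$

*Regular cells.* Let $\xi_n=\Phi^-_{(n-1)T,nT}\mathbb Z$. Divide each step into cells of width $V$. A cell of step $n$ is *regular* if the following hold within distance $5V$ of it.

(a) The $\Phi^-$ evolution of $\xi_n$ has no gap of length $\ell$ during the step. At the end it equals both $\xi_{n+1}$ and $\Phi^+_{nT,(n+1)T}\mathbb Z$.

(b) For each $y$, the $\Phi^{\ell,\varepsilon}$ evolution of $\xi_n\cap H_y$ ends up containing $\xi_{n+1}\cap[y-3V,y+\Delta_n(y)]$. The reflected statement holds as well.

We further require that $\ell$-histories from within $10V$ of the cell travel at most $V/2$ in each of steps $n-1$ and $n$. Regularity then depends only on marks within $20V$ in these two steps. By $\mathsf H(\ell)$, locality and (8), its failure is negligible.

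By finite dependence, the box contains more than $M$ irregular cells with probability at most $(\ell^{C-B/2})^{cM}$, where $c$ and $C$ depend only on $p,p'$. Choose the constant $M$ to make this smaller than $(\ell')^{-2B'}$. Assume there are at most $M$ irregular cells. The rest of the argument is deterministic.

*Tracking defects.* We maintain a union of intervals $G_n$ such that $\eta_{nT}\supset\xi_n\cap G_n$. Initially it is $\mathbb Z$ or $H_0$. Its bounded complementary intervals are *holes*. For the start from $H_0$, we also keep a bound $y'_n\ge r(\eta_{nT})$, with $y'_0=0$. We call $(y_n,y'_n]$ the *interface*, where $y_n=\max G_n$.

Before step $n$, delete from $G_n$ all sites within $10V$ of an irregular cell of that step. Then delete all components shorter than $10V$. Suppose that the holes and the interface now have length at most $L/4$; this is verified below.

In the middle of each component, $\eta_t$ contains the $\Phi^-$ evolution of $\xi_n$. By (a), all finite gaps of $\eta_t$ are therefore shorter than $L$ throughout the step.

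Let $\zeta_t$ be the $\Phi^{\ell,\varepsilon}$ evolution of $\xi_n\cap G_n$. By (12), a birth that succeeds in $\zeta_t$ also succeeds in $\eta_t$, provided $\eta_t\supset\zeta_t$ within distance $\ell$. The only possible exception is a birth just beyond the tip of $\eta_t$. By locality, (a) and (b), we may thus move the ends of all components by front walks, removing holes that close. The exception concerns only $y_n$, for which there are two cases.

- If $r(\eta_t)>y_n+V$ throughout the step, no exception occurs, because $\zeta_t$ never gets that far. Move $y_n$ by the front walk and $y'_n$ by the tip walk.
- Otherwise $r(\eta_{(n+1)T})\le y_n+2V$. Reset $y_{n+1}=y_n-V$ and $y'_{n+1}=y_n+2V$. The tip stays right of $y_n-2V$, so the other ends are unaffected. The comparison with $\Phi^-$ gives the required inclusion up to $y_n-V$.

Call a step *exceptional* if it has an irregular cell or a deleted component. Each irregular cell creates at most one component, so there are at most $2M$ exceptional steps and at most $M$ holes at any time. Between exceptional steps, (13) applies to each hole, and to the interface since its last reset. An exceptional step multiplies the largest length by at most $M+1$ and adds $O(MV)$.

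All lengths thus stay below $C_M\Lambda\le L/4$, as was assumed. Moreover, $L$ consecutive unexceptional steps close all holes. Every time interval of length $L^3$ therefore contains a time $nT$ at which there is no hole and step $n-1$ had no irregular cell.

*Conclusion.* The bound on gaps gives (H2) at scale $\ell'$. At a time $nT$ as above, the process from $\mathbb Z$ contains $\xi_n=\Phi^+_{(n-1)T,nT}\mathbb Z$. This set in turn contains every process under consideration that started before $(n-1)T$. So the two processes in (H1) agree at such a time in $(T,\ell')$. They continue to agree by locality, because no gap exceeds $L$.

Likewise, at such a time the processes from $H_0$ and $\mathbb Z$ agree left of $r(\eta_{nT})-L$. Locality with $k=L$, over a time at most $L^3$, shows that they always agree left of $r(\eta_t)-3L^6$. For $t\le L^3$, start this comparison at time 0. Since $\ell'\ge L^7$, this gives (H3). ∎

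### E. Proof of the theorem

Let $\ell_{k+1}=\ell_k^{p'}$ and $T_k=\ell_k^p$. By Propositions 2 and 3, as long as $\mathsf H(\ell_0),\dots,\mathsf H(\ell_k)$ hold,
$$\gamma_{\ell_k}(T_k)\ge2/\ell_0-\sum_i\ell_i^{-3}\ge1/\ell_k.$$
The induction therefore continues as long as $m_{\ell_k}(T_k,0)\ge-\ell_k$. If it never stops, (H1) gives $\rho(\ell_k)-\rho(\ell_{k+1})\le\ell_k^{-B}$ for all $k$. With Proposition 1,
$$\rho_\infty\ge u_+-3\delta.\tag{14}$$

If $\alpha=\alpha_0<\alpha_M$, then $v>0$. Propositions 1 and 3 keep $m_{\ell_k}(T_k,0)$ positive, so (14) holds. If $\alpha_M<\alpha=\alpha_0<\max g$, then $m_{\ell_0}(T_0,0)\le-T_0$. Proposition 3 and Lemma 1 give $\rho_\infty=0$. Monotonicity in $\alpha$ now shows that $\alpha_c\to\alpha_M$.

Finally take $\alpha_0=\alpha_M$. For large $N$, the point $\alpha_c$ lies in the neighborhood where our estimates hold. Let $\mathcal S$ be the set of $\alpha$ for which the expectation in Lemma 1 is nonnegative for all $k$ and $t$. Each such expectation involves a finite-range flow and a finite time, and is continuous in $\alpha$. Thus $\mathcal S$ is closed. By Lemma 1 it contains every $\alpha<\alpha_c$, so it contains $\alpha_c$.

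At $\alpha_c$, the last claim of Proposition 3 gives $m_{\ell_k}(T_k,0)\ge-3$ at each stage. The induction never stops, and (14) proves statement 1. Since $\delta$ can be arbitrarily small, $\liminf\rho_\infty(\alpha_c)\ge u_M$. The reverse bound follows from $\rho_\infty\le\rho(t)$ and Lemma 2, because the solution of $\dot u=f(u)$ from $1$ tends to $u_+$.

For statement 2, Proposition 4 gives $\mathsf H(\ell_k)$ with any exponent $B'$ for all large $k$. For $\ell_k\le t<\ell_{k+1}$,
$$\rho(t)-\rho_\infty\le2\ell_k^{-B'}\le2t^{-B'/p'}.$$
By (H2) and this bound, an interval of $j\ge\ell_k$ sites is empty in the limiting state with probability at most $3\ell_k^{1-B'}$. Choose $k$ with $j<\ell_{k+1}$ to conclude. ∎

## V. DISCUSSION AND CONCLUSION

Strong diffusion makes the transition of the $\sigma$-CP discontinuous throughout $0<\sigma<1$, however small the amplitude $a$. If a line $\sigma_t(D)$ separates the discontinuous and continuous regimes, then
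$$\liminf_{D\to1}\sigma_t(D)\ge1.$$
The decrease reported in Ref. [4] therefore cannot continue to $D=1$. In particular, for $\sigma=0.8$ and $D$ close enough to 1, the density at the transition does not follow the DP law $t^{-0.159}$. The limiting transition point and density jump are given by Eq. (2).

Diffusion plays two roles. It weakens the attraction across an island, since the enhanced births occur at a single particle ahead of a wide front. It also makes large islands in the active phase almost exponentially rare in $N$. Our lower bound on the attraction, of order $e^{-N^{0.97}}$, is small, but it far exceeds the bound $e^{-cN/\log^3N}$ on their creation. For $\sigma<1$ this is enough to start an induction in which the attraction wins at every larger scale.

We have not estimated $D_0$. The theorem thus does not decide whether the simulations at $D\le0.99$ show a true dip of $\sigma_t(D)$ or a long crossover. It also says nothing about $\sigma\ge1$, where (12) fails. Both questions remain open here.
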